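\documentclass[aps,onecolumn,groupedaddress]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\PT}{${\cal PT}$}

\begin{document}

\title{A square-summability condition for stable gain and loss in fractional magnetic metamaterials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an infinite split-ring resonator array coupled through the fractional discrete Laplacian of exponent $0<s\le1$, with an arbitrary gain/loss profile $\gamma_n$. For alternating gain and loss, fractionality has been reported to open a window of stable dynamics. The exact dispersion relation shows that this window does not exist. We then prove an obstruction that needs no periodicity. For every profile and every block of consecutive resonators, the largest factor by which the array amplifies an excitation is at least $c\min\{(\sum\gamma_n^2)^{1/6},(\max|\gamma_n|)^{-s/6}\}$, with the sum and the maximum taken over the block. Hence a profile that tends to zero can have bounded dynamics only if it is square summable. For any profile that is not square summable, the amplification diverges as the strength is scaled to zero. At $s=1$, square summability is necessary without any decay assumption, and every profile of positive mean square has complex frequencies. A single gain/loss pair, in contrast, has a stability window for every $s$.
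\end{abstract}

\maketitle

{\em Introduction}. Fractional powers of the discrete Laplacian interpolate between nearest-neighbor and long-range lattices. Their kernel is known explicitly and decays as $|n|^{-1-2s}$ \cite{ciaurri}. Since every site is coupled to every other one, the transfer matrices on which much of one-dimensional spectral theory rests are not available.

Systems with balanced gain and loss can have real frequencies when they are \PT\ symmetric \cite{bender}. On uniform lattices this property is fragile. Pelinovsky, Kevrekidis and Frantzeskakis found instability in a series of examples with extended gain/loss, and real spectra for some localized profiles. They asked for a criterion in terms of the rate of localization \cite{pkf}. Thresholds are known for periodic and random finite chains \cite{luck}, and for an alternating segment between two leads \cite{zheng}. For a general finite chain, a real spectrum bounds $\sum\gamma_n^2$ by a multiple of the length \cite{pzk}. All these results concern nearest-neighbor coupling.

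Both subjects meet in magnetic metamaterials made of inductively coupled split-ring resonators (SRRs). Dimerized SRR arrays are known to have an unbroken \PT\ phase \cite{lt}. Molina studied the equally spaced array with fractional coupling and alternating gain/loss, and reported a region of bounded dynamics for $s<1$ \cite{molina}.

Here we correct that stability diagram and then treat arbitrary profiles at every $s$. The main result, Theorem~1, limits the total squared gain/loss that a weakly active part of a stable array can carry, whatever its length. It gives a necessary condition of the kind sought in Ref.~\cite{pkf}, with stability understood as bounded dynamics. The proof is modeled on the Killip--Simon sum rule for Hermitian Jacobi matrices \cite{ks}. It borrows the invariant metric of Sz.-Nagy \cite{nagy}, the imaginary flux of Hatano and Nelson \cite{hn}, and Herman's subharmonicity argument \cite{herman}. What makes long-range coupling tractable is a determinant inequality that removes the tail of the kernel at a cost proportional to $\sum\gamma_n^2$, and not to the number of sites.

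{\em The model}. In the linear regime, the real charges $q=(q_n)\in\ell^2(\mathbb Z)$ of the array of Ref.~\cite{molina} obey
\be
M\ddot q+\Gamma\dot q+q=0,\qquad M=1+2\lambda-\lambda(-\Delta)^s,\qquad \Gamma=\mathrm{diag}(\gamma_n).\label{model}
\ee
We allow any bounded real sequence $\gamma_n$, and we fix $0<s\le1$ and $0<|\lambda|<1/2$. The fractional Laplacian is $(-\Delta)^sq_n=\sum_{n'\ne n}K^s(n-n')(q_n-q_{n'})$. By Euler's beta integral, the kernel of Ref.~\cite{ciaurri} can be written as
\be
K^s(n)=\int_0^1t^{|n|-1}d\sigma(t),\qquad d\sigma=\frac{\sin\pi s}{\pi}\,t^{-s}(1-t)^{2s}dt,\label{kernel}
\ee
where for $s=1$ the measure $\sigma$ is the unit mass at $t=0$. On plane waves $M$ acts as multiplication by
\be
m(k)=1+2\lambda-\lambda\,a(k)^s,\qquad a(k)=2-2\cos k,
\ee
and $0<1-2|\lambda|\le m(k)\le1+2|\lambda|$.

The energy ${\cal E}=\frac12(q\cdot q+\dot q\cdot M\dot q)$ satisfies $\dot{\cal E}=-\dot q\cdot\Gamma\dot q$. We define the amplification factor
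\be
F=\sup\sqrt{{\cal E}(t)/{\cal E}(0)}\in[1,\infty],
\ee
where the supremum runs over all nonzero solutions and all $t\in\mathbb R$. The dynamics is called bounded if $F<\infty$. For a \PT-symmetric profile, $\gamma_{n_0-n}=-\gamma_n$, reflection reverses time, so $F$ is already the supremum over $t\ge0$.

Below, $C$ and $c$ denote positive constants that depend only on $s$ and $\lambda$, and on a test function that is eventually chosen in terms of $s$ and $\lambda$. We write $\langle f\rangle$ for the average of $f(k)$ over a period. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

{\em Alternating gain/loss}. Take $\gamma_n=(-1)^n\gamma$ and a time dependence $e^{-i\Omega t}$. The operator $M$ is diagonal in $k$, while $\Gamma$ exchanges $k$ and $k+\pi$. The dispersion relation is therefore
\be
[1-\Omega^2m(k)][1-\Omega^2m(k+\pi)]+\gamma^2\Omega^2=0.\label{disp}
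\ee
This is a quadratic equation for $\Omega^2$, and its roots are positive exactly when
\be
|\gamma|\le\bigl|\sqrt{m(k)}-\sqrt{m(k+\pi)}\bigr|.
\ee
The right side vanishes at $k=\pi/2$ for every $s$. There, Eq.~(\ref{disp}) becomes $m_0\Omega^2\pm i\gamma\Omega-1=0$ with $m_0=1+(2-2^s)\lambda$, and one root has $\im\Omega\ge|\gamma|/2m_0$. The infinite array is thus exponentially unstable for all $\gamma\ne0$ and all $s$. The amplitude equations of Ref.~\cite{molina} attach the whole coupling term to the opposite sublattice. For $s<1$, however, part of it acts within each sublattice.

{\em Arbitrary gain/loss}. One might hope to avoid this Bragg resonance with an aperiodic or slowly decaying profile. For a finite block $I$ of consecutive sites, put
\[
\Lambda_I=\sum_{n\in I}\gamma_n^2,\qquad\gamma_I=\max_{n\in I}|\gamma_n|.
\]

{\bf Theorem 1.} {\em For every bounded real profile and every block $I$,}
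\be
F\ \ge\ c\,\min\bigl\{\Lambda_I^{1/6},\ \gamma_I^{-s/6}\bigr\}.\label{main}
\ee

Nothing is assumed about the length of $I$, the signs of the $\gamma_n$, or the profile outside $I$. There are two immediate consequences.

(a) {\em If $\gamma_n\to0$ as $|n|\to\infty$ and the dynamics is bounded, then $\sum_n\gamma_n^2<\infty$.} Otherwise there would be distant blocks with $\gamma_I$ arbitrarily small and $\Lambda_I$ arbitrarily large. For example, if $|\gamma_n|$ decays like $|n|^{-\beta}$ with $0<\beta\le1/2$, then $F=\infty$ for every choice of signs and every nonzero strength. By the uniform boundedness principle, some finite-energy solution is then unbounded.

(b) {\em If $\sum_n\gamma_n^2=\infty$ and $|\gamma_n|\le\gamma$, then $F\ge c\gamma^{-s/6}$.} Scaling such a profile down therefore never gives a window $0<\gamma\le\gamma_0$ of uniformly bounded dynamics.

For the non-fractional array, the gain/loss need not be weak.

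{\bf Theorem 2.} {\em Let $s=1$ and $\gamma_*=\sup|\gamma_n|$. Then $\sum_n\gamma_n^2\le C(1+\gamma_*)F^4$. Moreover, the frequency spectrum of Eq.~(\ref{model}) satisfies}
\be
\max|\im\Omega|\ \ge\ \frac{c\,\rho}{(1+\gamma_*)^3},\qquad
\rho=\limsup_{N\to\infty}\ \sup_{|I|=N}\frac{\Lambda_I}{N}.\label{rate}
\ee

To prove Theorem~1 we close the block into a loop threaded by a flux, and we estimate its averaged characteristic determinant from above and from below. The two estimates differ by a Bragg reflection term of definite sign and of size $\Lambda_I$. We may assume $F<\infty$ and $I=\{1,\dots,N\}$. We write $\Lambda=\Lambda_I$ and $\gamma=\gamma_I$, and we may also assume $0<\gamma\le1$.

{\em Reduction to a loop}. Write Eq.~(\ref{model}) as $\dot u={\cal L}u$ for $u=(q,\dot q)$, now complex. The operator
\be
H=-i{\cal L}^{-1}=\begin{pmatrix}i\Gamma&iM\\-i&0\end{pmatrix}\label{H}
\ee
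has the inverse frequencies $1/\Omega$ as its spectrum. Following Ref.~\cite{nagy}, let $\eta$ be a weak limit point of the time averages of $e^{t{\cal L}^*}\mathrm{diag}(1,M)e^{t\cal L}$. It is invariant under the flow, so that
\be
\eta H=H^*\eta,\qquad cF^{-2}\le\eta\le CF^2.\label{metric}
\ee

Given a symbol $f(k)=\sum_nf_ne^{-ikn}$ and a flux $\alpha$, let $f_\alpha$ be the matrix on $I$ with eigenvectors $e^{ikn}$ and eigenvalues $f(k)$, for $k\in\alpha+(2\pi/N)\mathbb Z$. When the $f_n$ are summable, its entries are
\be
f_\alpha(n,n')=\sum_{l\in\mathbb Z}f_{n-n'+lN}\,e^{-ilN\alpha}.\label{wrap}
\ee
Let $\av$ denote the average over $\alpha\in[0,2\pi]$. Computing the traces in the plane-wave basis gives
\be
\av\tr(f_\alpha\Gamma)=\langle f\rangle\sum_{n\in I}\gamma_n,\qquad
\av\tr(f_\alpha\Gamma)^2=\Lambda\sum_pw_p\langle f(k)f(k+p)\rangle.\label{traces}
\ee
Here $p$ runs over the $N$ multiples of $2\pi/N$ in $[0,2\pi)$. The weights $w_p=|\sum_{n\in I}\gamma_ne^{-ipn}|^2/N\Lambda$ add up to one.

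Let $H_\alpha$ be the $2N\times2N$ matrix (\ref{H}) with $m_\alpha$ in place of $M$, and let $H^0_\alpha$ be the same matrix at $\Gamma=0$. Then
\be
\det(z-H_\alpha)=\det(z^2-iz\Gamma-m_\alpha).\label{pencil}
\ee

Cutting out the block and closing it are perturbations of bounded trace norm. To see this, consider the kernel $t^{|n|-1}$ of Eq.~(\ref{kernel}). Its part that joins $I$ to either exterior half-line has rank one and norm at most $(1-t^2)^{-1}$. The terms $l\ge1$ of Eq.~(\ref{wrap}) add up to the rank-one matrix
\[
t^{n-1}\,t^{N-n'}\sum_{l\ge1}t^{(l-1)N}e^{-ilN\alpha},
\]
whose norm is at most $(1+t^N)/(1-t^2)$. The terms $l\le-1$ give its adjoint. Since $\int d\sigma/(1-t)<\infty$, the projection $P$ onto $I$ satisfies
\[
\|(1-P)HP\|_1+\|H_\alpha-PHP\|_1\le C
\]
for all $N$ and $\alpha$. Compressing Eq.~(\ref{metric}) to $I$, with $\eta_I=P\eta P$, we get
\be
\|{\cal D}\|_1\le CF^2,\qquad{\cal D}=\eta_IH_\alpha-H_\alpha^*\eta_I.\label{defect}
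\ee
Now put $B_0=-\frac12\eta_I^{-1}{\cal D}$, $\hat H=H_\alpha+B_0$ and $S=\eta_I^{1/2}$. The matrix $\eta_I\hat H$ is Hermitian, and hence so is $S\hat HS^{-1}$. Furthermore,
\be
\|S\|\,\|S^{-1}\|\le CF^2,\qquad\|B_0\|_1\le CF^4,\qquad\Bigl|\sum_{n\in I}\gamma_n\Bigr|\le CF^4.\label{bounds}
\ee
The last bound holds because $\tr\hat H$ is real and $\tr H_\alpha=i\sum_{n\in I}\gamma_n$.

{\em The averaged determinant}. Let $\varphi\ge0$ be smooth and compactly supported. For $f$ analytic in the upper half-plane $z=x+iy$, $y>0$, write
\[
(\varphi,f)=\lim_{y\downarrow0}\int\varphi(x)f(x+iy)\,dx.
\]
Derivatives of this integral with respect to $y$ can be moved onto $\varphi$. Taylor's formula about $y=1$, with a fourth-order integral remainder, then gives
\be
|(\varphi,f)|\le C\sup_{x,\ 0<y\le1}y^3|f(x+iy)|.\label{pair}
\ee

We apply this to $\Phi(z)=\log[\det(z-\hat H)/\det(z-H_\alpha^0)]$, which is analytic for $y>0$ and is taken to vanish at infinity. Let $G$ and $G_0$ denote $(z-\hat H)^{-1}$ and $(z-H^0_\alpha)^{-1}$, and let $W=H_\alpha-H_\alpha^0$. Then $\|G\|\le CF^2/y$, $\|G_0\|\le C/y$, $\|W\|=\gamma$ and $\|W\|_2^2=\Lambda$. We have $\Phi'=\tr(G-G_0)$ and
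\[
G-G_0=G_0WG_0+(G_0W)^2G_0+(G_0W)^3G+[1+G_0W+(G_0W)^2]G_0B_0G.
\]
The blocks of $G_0^2$ have constant diagonals, so the trace of the first term is $O(F^4y^{-2})$ by Eq.~(\ref{bounds}). The trace of the second is the $z$ derivative of $-\frac12\tr(WG_0)^2$. The other two have trace norm at most $C(F^6+F^2\gamma\Lambda)(y^{-2}+y^{-4})$.

The upper left block of $G_0$ has the symbol $zg(k)$, where $g(k)=1/(z^2-m(k))$. We integrate $\Phi'$ downward from $y=\infty$ and use Eqs.~(\ref{traces}) and (\ref{pair}). The result is
\be
\av\int\varphi\,\log\Bigl|\frac{\det(x-\hat H)}{\det(x-H^0_\alpha)}\Bigr|\,dx
=\Lambda\sum_pw_p\re(\varphi,J_p)+O(F^6+F^2\gamma\Lambda),\label{smooth}
\ee
with
\be
J_p(z)=\frac{z^2}{2}\langle g(k)g(k+p)\rangle.
\ee
Since $|J_p|\le y^{-2}$, the same Taylor formula shows that $(\varphi,J_p)$ is continuous in $p$.

We also need to know how such an integral responds to a perturbation that depends on $x$. The proof below compares with a dissipative matrix, in the spirit of Kato's smoothness theory \cite{kato}.

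{\bf Lemma.} {\em Let $T$ be a Hermitian matrix. Suppose that $B(x)$ and its first four derivatives have trace norm at most $\beta$ on a fixed neighborhood of the support of $\varphi$. Then, with $C$ independent of $T$ and of the dimension,}
\[
\int\varphi\,\log\Bigl|\frac{\det(x-T+B(x))}{\det(x-T)}\Bigr|\,dx\le C\beta.
\]

{\em Proof.} After multiplying by a cutoff we have, on the support of $\varphi$, a Fourier series $B(x)=\sum_jE_je^{ij\omega x}$ with $\sum_j(1+j^2)\|E_j\|_1\le C\beta$. Choose a positive definite $Q$ with
\[
Q\ge\sum_j(1+j^2)(|E_j|+|E_j^*|),\qquad\tr Q\le C\beta.
\]
The polar decomposition gives $\|Q^{-1/2}E_jQ^{-1/2}\|\le(1+j^2)^{-1}$, so $\|Q^{-1/2}BQ^{-1/2}\|\le4$. For $\tau>0$ put
\[
R_\tau(x)=(x-T+i\tau Q)^{-1}=-i\int_0^\infty e^{itx}e^{-t(iT+\tau Q)}dt.
\]
The semigroup is contractive and the Fourier transform of $\varphi$ is integrable. Hence, for any matrix $E$ and any real $\nu$,
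\be
\Bigl|\int\varphi(x)e^{i\nu x}\tr(ER_\tau)\,dx\Bigr|\le C\|E\|_1.\label{diss}
\ee
Since $\partial_\tau\log\det(x-T+i\tau Q)=i\tr(QR_\tau)$, integration over $0<\tau\le1$ proves the lemma for the special perturbation $iQ$.

It remains to bound the ratio $\det(x-T+B)/\det(x-T+iQ)=\det(1+X)$, where $X=Q^{-1/2}(B-iQ)R_1Q^{1/2}$. For any matrix $X$, applying $\log t\le t-1$ to $(1+X)^*(1+X)$ gives
\be
\log|\det(1+X)|\le\re\tr X+\tfrac12\|X\|_2^2.\label{det2}
\ee
In our case $\tr X=\tr[(B-iQ)R_1]$. The identity $R_1-R_1^*=-2iR_1^*QR_1$ gives
\[
\|X\|_2^2\le25\,\|Q^{1/2}R_1Q^{1/2}\|_2^2=-25\,\im\tr(QR_1).
\]
By Eq.~(\ref{diss}), both terms of Eq.~(\ref{det2}) contribute at most $C\beta$. \hfill$\square$

{\em Removing the long-range tail}. For real $x>0$ define $\xi$ by $x^2=1+2\lambda-\lambda\xi^s$. The passive band is $0\le\xi\le4$, and there we write $\xi=a(k_0)$ with $0\le k_0\le\pi$. From now on $\varphi$ is supported where $x>0$ and $\xi>0$. Its support thus avoids the singular band edge $k_0=0$, but it may contain the edge $k_0=\pi$. At $z=x$ we separate the pole of $g$:
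\be
g(k)=\frac1{\lambda(a(k)^s-\xi^s)}=\frac{b}{a(k)-\xi}+r(k),\qquad b=\frac{\xi^{1-s}}{\lambda s}.\label{split}
\ee
Note that $d\xi/dx=-2xb$. The remainder $r$ is real and even in $k$. It is smooth in $(x,k)$ except at $k=0$, where it is a smooth function of $x$, $k^2$ and $|k|^{2s}$. Its Fourier coefficients therefore obey
\be
|\partial_x^jr_n|\le C(1+|n|)^{-1-2s},\qquad0\le j\le4.\label{decay}
\ee
(Subtract $r(0)$, cut smoothly at $|k|\sim1/|n|$, and integrate by parts four times in the outer region.)

Let $\ell$ be a large integer and $\varepsilon=\ell^{-2s}$. Define the tail $d(k)=\sum_{|n|>\ell}r_ne^{-ikn}$, which is $O(\varepsilon)$ together with four $x$ derivatives. Put $g^\ell=g-d$ and $V=-ix\Gamma$, and consider
\be
\Xi(x)=\av\log|\det(1+g^\ell_\alpha V)|.
\ee
We factorize
\[
1+g_\alpha^\ell V=(1+g_\alpha V')(1-d_\alpha V),\qquad V'=V+V(1-d_\alpha V)^{-1}d_\alpha V.
\]
The trace of $d_\alpha V$ is imaginary, so Eq.~(\ref{det2}) gives $\log|\det(1-d_\alpha V)|\le C\varepsilon^2\Lambda$. The difference $V'-V$ contains two factors $\Gamma$, so it and its first four derivatives have trace norm at most $C\varepsilon\Lambda$. As in Eq.~(\ref{pencil}),
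\[
\det(1+g_\alpha V')=\frac{\det(x-\hat H+B(x))}{\det(x-H_\alpha^0)},\qquad
B(x)=B_0+\begin{pmatrix}(V'-V)/x&0\\0&0\end{pmatrix}.
\]
We apply the Lemma to $S\hat HS^{-1}$ and $SB(x)S^{-1}$, with $\beta=CF^2(F^4+\varepsilon\Lambda)$. Together with Eq.~(\ref{smooth}), this gives the upper bound
\be
\int\varphi\,\Xi\,dx\le\Lambda\sum_pw_p\re(\varphi,J_p)+CF^6+CF^2(\gamma+\varepsilon)\Lambda.\label{upper}
\ee

{\em Imaginary flux}. We now bound $\Xi$ from below. For $\xi>4$, the symbol $g$ has a fixed sign and $|g|\ge c$. For large $\ell$ the Hermitian matrix $g_\alpha^\ell$ is then definite, so $g_\alpha^\ell V$ has imaginary eigenvalues. Thus $\Xi\ge0$ outside the band.

For $0<\xi<4$, consider
\[
h(\alpha)=\det(a_\alpha-\xi)\,\det(1+g_\alpha^\ell V).
\]
Since the tail has been removed, $(a-\xi)g^\ell$ is a trigonometric polynomial in $k$, and $h$ is a trigonometric polynomial in $\alpha$. By Jensen's formula, $\av\log|h(\alpha+i\kappa)|$ is a convex function of $\kappa$. The same formula gives $\langle\log|a(k+i\kappa)-\xi|\rangle=\kappa$ for $\kappa\ge0$. In particular, the convex function equals $\Xi(x)$ at $\kappa=0$.

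For $1/\ell\le\kappa\le2/\ell$ we have
\[
|a(k+i\kappa)-\xi|=4\Bigl|\sin\frac{k+i\kappa+k_0}2\,\sin\frac{k+i\kappa-k_0}2\Bigr|\ge\kappa^2,
\]
and the truncated series of $r$ is bounded by $e^2\sum|r_n|$. Hence $|g^\ell(k+i\kappa)|\le C\ell^2$. Conjugation by $\mathrm{diag}(e^{\kappa n})$ leaves $V$ unchanged and makes $g^\ell_{\alpha+i\kappa}$ normal. If $\gamma\ell^2$ is small, the logarithmic series therefore converges, and
\[
\av\log|h(\alpha+i\kappa)|=N\kappa+\re\av\tr\log(1+g^\ell_{\alpha+i\kappa}V).
\]
By Cauchy's theorem the last term is independent of $\kappa$ in this interval. A convex function lies above its tangents, so this term is a lower bound for $\Xi(x)$.

To evaluate it, put $u_n=\sin(|n|k_0)/\sin k_0$. For $\im k>0$ the pole term has the one-sided expansion
\[
\frac1{a(k)-\xi}=-\sum_{n\ge1}u_ne^{ink}.
\]
Equation~(\ref{traces}) applies with the symbol $g^\ell(k+i\kappa)$. The first-order term of the series is $-ixr_0\sum\gamma_n$, which is imaginary. The second-order term is $\Lambda\sum_pw_pJ^\ell_p(x)$, where
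\be
J_p^\ell(x)=\frac{x^2}2\sum_{|n|\le\ell}(r_n^2-b\,r_nu_n)\cos np.\label{Jl}
\ee
The higher terms add up to $O(\gamma\ell^6\Lambda)$. By Eq.~(\ref{decay}), $|J_p^\infty|\le C/\sin k_0$ and $|J_p^\ell-J_p^\infty|\le C\varepsilon/\sin k_0$. The function $1/\sin k_0$ is integrable in $x$, because $|dx|=\sin k_0\,dk_0/(x|b|)$. We obtain the lower bound
\be
\int\varphi\,\Xi\,dx\ge\Lambda\sum_pw_p\int_{\xi<4}\varphi J_p^\infty\,dx-C(\varepsilon+\gamma\ell^6)\Lambda.\label{lower}
\ee

{\em The Bragg term}. Comparison of Eqs.~(\ref{upper}) and (\ref{lower}) yields
\be
\Lambda\sum_pw_pD_\varphi(p)\le CF^6+C(F^2\varepsilon+F^2\gamma+\ell^6\gamma)\Lambda,\label{sumrule}
\ee
where
\[
D_\varphi(p)=\int_{\xi<4}\varphi J_p^\infty\,dx-\re(\varphi,J_p).
\]
The function $D_\varphi$ is continuous and $2\pi$-periodic in $p$, linear in $\varphi$, and independent of the profile. We claim that $\varphi$ can be chosen so that $D_\varphi(p)\ge c$ for all $p$.

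First let $\varphi$ be supported inside the band. At $z=x+i0$ the Fourier coefficients of $g$ follow from Eq.~(\ref{split}) and the nearest-neighbor Green function:
\[
g_n=r_n\pm\frac{ib\,e^{\pm ik_0|n|}}{2\sin k_0},\qquad
\re g_n^2=r_n^2-b\,r_nu_n-\frac{b^2\cos2nk_0}{4\sin^2k_0}.
\]
The sign depends on that of $\lambda$ and does not affect $\re g_n^2$. Since $J_p=\frac12z^2\sum_ng_n^2\cos np$, all terms that contain $r_n$ cancel against Eq.~(\ref{Jl}). The $n$th Fourier coefficient of $D_\varphi$ is therefore $\frac18\int_0^\pi\psi(k_0)\cos(2nk_0)\,dk_0$, with $\psi=\varphi\,x|b|/\sin k_0$. That is,
\be
D_\varphi(p)=\frac\pi{16}\bigl[\psi(p/2)+\psi(\pi-p/2)\bigr]\ge0,\qquad0\le p\le2\pi.\label{bragg}
\ee
Each Fourier component of the profile thus contributes at its two Bragg wavenumbers.

Equation~(\ref{bragg}) vanishes near $p=0$, so slowly varying components have to be detected at the band edge. We have $J_0=-\frac z4\partial_z\langle g\rangle$. On the support of $\varphi$ the boundary values of $\langle g\rangle$ are attained in $L^1$. Their real part is $r_0$ for $\xi<4$, and $r_0-b/\sqrt{\xi(\xi-4)}$ for $\xi>4$. Take $\varphi_\delta=\theta((\xi-4)/\delta)$, where $\theta$ is a smooth even bump supported in $[-1,1]$, nonincreasing on $[0,1]$, with $\theta(0)=1$. Integrating by parts and using $d\xi/dx=-2xb$, we find as $\delta\to0$
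\[
D_{\varphi_\delta}(0)=\frac14\int_4^{4+\delta}\frac{x|b|\,(-\partial_\xi\varphi_\delta)}{\sqrt{\xi(\xi-4)}}\,d\xi+O(1)\ \ge\ c\,\delta^{-1/2}-O(1).
\]
Fix $\delta$ so that this is positive. By continuity, $D_{\varphi_\delta}>0$ on some interval $|p|\le p_0$. Add to $\varphi_\delta$ a large multiple of a test function that is supported inside the band and is positive for $p_0/2\le k_0\le\pi-p_0/2$. By Eq.~(\ref{bragg}), the sum $\varphi$ has $D_\varphi\ge c$ everywhere, as claimed. It depends only on $s$ and $\lambda$.

With this $\varphi$, the left side of Eq.~(\ref{sumrule}) is at least $c\Lambda$. Take $\ell=\lceil C_1F^{1/s}\rceil$, so that $F^2\varepsilon\le C_1^{-2s}$, and suppose that $\gamma\le c_1F^{-6/s}$. Choose $C_1$ large and then $c_1$ small. The requirements above on $\ell$ and $\gamma\ell^2$ are then met, and the last term of Eq.~(\ref{sumrule}) is at most $c\Lambda/2$. It follows that $\Lambda\le CF^6$. We have shown that either $\gamma>c_1F^{-6/s}$ or $\Lambda\le CF^6$, which is Theorem~1. \hfill$\square$

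{\em The non-fractional array}. For $s=1$ there is no tail to remove, and $m(k)=1+2\lambda\cos k$ fills the interval ${\cal B}=[m_-,m_+]$, with $m_\pm=1\pm2|\lambda|$. The determinant (\ref{pencil}) is a trigonometric polynomial in $\alpha$ whose extreme coefficients have modulus $|\lambda|^N$. Jensen's formula gives
\be
\av\log|\det(x-H_\alpha)|\ge N\log|\lambda|,\label{thouless}
\ee
with equality if $\Gamma=0$ and $x^2\in{\cal B}$. This is the nonnegativity of the Lyapunov exponent in the Thouless formula \cite{thouless,wwyz}. For the related rigidity of periodic complex Jacobi operators whose spectrum is an interval, see Ref.~\cite{papa}.

Consider the probability density on ${\cal B}$ proportional to $\sqrt{(t-m_-)(m_+-t)}/t$, and let $U(\zeta)$ be the mean of $\log|t-\zeta|$. With $\tau=\sqrt{1-4\lambda^2}$, the mean of $1/(\zeta-t)$ is
\[
\frac{\zeta-\tau-\sqrt{(\zeta-m_-)(\zeta-m_+)}}{(1-\tau)\,\zeta}.
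\]
This function is bounded, so $U$ is Lipschitz on $\mathbb C$. Its real part on ${\cal B}$ shows that $U(t)=(t-\tau\log t)/(1-\tau)+U_0$ there, for a constant $U_0$. Comparing $\zeta\ne0$ with the nearest point $t\in{\cal B}$, and using $\log(|\zeta|/t)\le|\zeta-t|/t$, we get
\be
U(\zeta)\le\frac{\re\zeta-\tau\log|\zeta|}{1-\tau}+U_0+C\,\mathrm{dist}(\zeta,{\cal B}).\label{U}
\ee

Let $\mu_j$ be the eigenvalues of $H_\alpha$. We average Eq.~(\ref{thouless}) over $x=\pm\sqrt t$ with this density, which gives $\av\sum_jU(\mu_j^2)\ge2N\log|\lambda|$. This inequality and Eq.~(\ref{U}) are both equalities at $\Gamma=0$. Now $\sum_j\mu_j^2=2\tr m_\alpha-\Lambda$, while $\prod_j|\mu_j|=\det m_\alpha$ does not depend on $\Gamma$. Subtracting the case $\Gamma=0$ leaves
\[
\Lambda\le C\av\sum_j\mathrm{dist}(\mu_j^2,{\cal B}).
\]

Each eigenvalue solves $\mu^2-i\mu\tilde\gamma-\tilde m=0$, where $\tilde\gamma$ and $\tilde m\in{\cal B}$ are the expectation values of $\Gamma$ and $m_\alpha$ in a unit vector. If $\tilde\gamma^2\le4\tilde m$, then $|\mu|^2=\tilde m$ and $|\tilde\gamma|=2|\im\mu|$. Otherwise $\mu$ is imaginary. In both cases $|\mu^2-\tilde m|=|\mu\tilde\gamma|\le C(1+\gamma_*)|\im\mu|$. Hence
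\be
\Lambda\le C(1+\gamma_*)\av\sum_j|\im\mu_j|\le C(1+\gamma_*)\av\|S^{-1}{\cal D}S^{-1}\|_1.\label{nn}
\ee
The second inequality follows from the Schur triangular form of $SH_\alpha S^{-1}$, since this matrix minus its adjoint is $S^{-1}{\cal D}S^{-1}$. Equations~(\ref{metric}) and (\ref{defect}) did not use the smallness of $\gamma$. They give $\Lambda\le C(1+\gamma_*)F^4$ for every block, which is the first claim of Theorem~2.

For the second claim, let $\nu$ exceed the maximum of $|\im\mu|$ over the spectrum of $H$. In place of Eq.~(\ref{metric}) we use
\[
\eta=\int_{-\infty}^\infty e^{-2\nu|t|}e^{itH^*}e^{-itH}dt.
\]
This operator is bounded, positive and invertible. An integration by parts gives $\pm i(H^*\eta-\eta H)\le2\nu\eta$. Define $S$ and ${\cal D}$ from this $\eta$ as before. Then $S^{-1}{\cal D}S^{-1}$ is the sum of a $2N\times2N$ matrix of norm at most $2\nu$ and a matrix whose trace norm is bounded independently of $I$ and $\alpha$. Dividing Eq.~(\ref{nn}) by $N$ and letting $N\to\infty$, we find $\rho\le C(1+\gamma_*)\nu$. Finally, $|\im\Omega|=|\im\mu|/|\mu|^2$ and $|\mu|\le\|H\|\le C(1+\gamma_*)$. This gives Eq.~(\ref{rate}) and completes the proof of Theorem~2. \hfill$\square$

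{\em Localized gain/loss}. A compact defect in a nearest-neighbor lattice can have a real spectrum \cite{pkf}. We show that the fractional array has a true stability window in this situation: {\em if $\gamma_{\pm1}=\pm\gamma$ and all other $\gamma_n$ vanish, then $F\le C$ for $0<\gamma\le c$.}

Let $j_e$ and $j_o$ be the even and odd currents $(\dot q_1\pm\dot q_{-1})/\sqrt2$, so that $\dot{\cal E}=-2\gamma j_ej_o$. Let $j_e^0$ and $j_o^0$ be the currents produced by the same initial data at $\gamma=0$, and normalize ${\cal E}(0)=1$. The Laplace transforms, with variable $\nu$, satisfy
\be
j_e=\frac{j_e^0-\gamma Y_ej_o^0}{1-\gamma^2Y_eY_o},\qquad j_o=j_o^0-\gamma Y_oj_e,\label{pairsol}
\ee
where
\[
Y_e=\Bigl\langle\frac{2\nu\cos^2k}{1+\nu^2m}\Bigr\rangle,\qquad
Y_o=\Bigl\langle\frac{2\nu\sin^2k}{1+\nu^2m}\Bigr\rangle.
\]
The odd spectral density $\sin^2k/|m'(k)|$ is H\"older continuous in the frequency and vanishes at the band edges. Hence $Y_o$ is bounded and continuous on $\re\nu\ge0$, and $\|j_o^0\|_{L^2(dt)}\le C$ by Plancherel's theorem.

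The function $Y_e$ is bounded except possibly near an edge $k_e\in\{0,\pi\}$. There, put $\zeta=\pm(\nu^{-2}+m(k_e))$, with the sign of $m-m(k_e)$. As $\zeta\to0$, $Y_o$ has a nonzero limit and
\[
-Y_eY_o=(C+o(1))\Bigl\langle\frac{\cos^2k}{|m-m(k_e)|+\zeta}\Bigr\rangle.
\]
Let $s'=s$ at $k_e=0$ and $s'=1$ at $k_e=\pi$. The average is a Cauchy integral whose density behaves like $t^{1/(2s')-1}$ at its endpoint. Uniformly in $|\arg\zeta|<\pi$, it is bounded for $s'<1/2$, asymptotic to $C\log(1/\zeta)$ for $s'=1/2$, and asymptotic to $C\zeta^{1/(2s')-1}$ for $s'>1/2$. So wherever $Y_e$ is large, $|\arg(-Y_eY_o)|\le\pi/2+o(1)$. For small $\gamma$ it follows that
\[
|1-\gamma^2Y_eY_o|\ge c\,(1+\gamma^2|Y_e|),\qquad\re\nu>0.
\]
Next, $j_e^0/(1+\gamma^2Y_e)$ is the even current in a passive array with a resistance $\gamma^2$ acting on $j_e$ alone. By the energy balance, its $L^2(dt)$ norm on $t\ge0$ is at most $1/\gamma$. Equation~(\ref{pairsol}) and the Paley--Wiener theorem now give $\|j_e\|_{L^2}\le C/\gamma$ and $\|j_o\|_{L^2}\le C$. Therefore ${\cal E}(t)\le C$ for $t\ge0$, and \PT\ symmetry extends the bound to $t<0$.

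{\em Conclusions}. Fractional coupling does not stabilize alternating gain and loss in an infinite, equally spaced SRR array. For arbitrary profiles and every $0<s\le1$, the amplification obeys the lower bound (\ref{main}). A decaying profile must therefore be square summable to have bounded dynamics, and a profile that is not square summable has no uniform stability window at weak gain/loss. At $s=1$ every bounded profile of positive mean square has complex frequencies, so the instability found by examples in Ref.~\cite{pkf} has no exceptions within this class of SRR arrays.

Three questions are not settled here. We have not constructed stable profiles that decay as slowly as $|n|^{-\beta}$ with $\beta$ just above $1/2$, so we do not claim that the exponent $2$ in $\sum\gamma_n^2$ is optimal. For $s<1$ and a general profile that does not decay, we obtain $F\ge c\gamma^{-s/6}$ but not $F=\infty$. Finally, Theorem~1 concerns bounded dynamics, and it leaves open whether a decaying profile that is not square summable can have a real spectrum together with subexponential growth.

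\end{document}
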